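\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\tpsi}{\tilde{\psi}_{0}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\CRM}{\mathrm{CRM}}
\newcommand{\PRM}{\mathrm{PRM}}

\title{A direct derivation of the marginal distribution of\\ Hierarchical Spike and Slab Indian Buffet processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Indian Buffet processes (HIBP) are priors for sparse random matrices whose features are shared within and across groups. James, Lee and Pandey showed that every spike and slab HIBP has a finite compound Poisson representation, and so can be sampled exactly. Their derivations pass through the marginal theory of the non-hierarchical IBP at each level of the hierarchy, with a regrouping over the atoms of the base measure in between. We give a proof that needs none of these steps. It compares two Laplace functionals, whose equality is a one-line identity for a generating function. The only outside facts used are the exponential formula for Poisson random measures and the uniqueness of Laplace transforms. The slab distributions and L\'evy densities are arbitrary. With one more test function, the same calculation gives the posterior distributions.
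\end{abstract}

\section{Introduction}

The Indian Buffet process (IBP) of Griffiths and Ghahramani~\cite{GG} is a prior for binary matrices with an unbounded number of columns, or features. Thibaux and Jordan~\cite{TJ} expressed it through a Beta process, and obtained a hierarchical version by giving several such processes a common random base measure $B_0$. James~\cite{J17} replaced the binary entries of the IBP by general spike and slab variables. Hierarchical models with integer entries were studied by Masoero, Camerlenghi, Favaro and Broderick~\cite{MCFB}, and the general spike and slab HIBP by James, Lee and Pandey~\cite{JLP21}. The main theorem of the last work, \cite[Theorem 3.1]{JLP21}, says that the whole array can be generated from finitely many variables. One draws a Poisson number of features, then a vector of group multiplicities for each feature, and then that many independent non-zero columns in each group.

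The proof in \cite{JLP21} runs through Lemma 2.1 and Propositions 2.4 and 3.1 of that paper, and invokes \cite[Proposition 5.2]{J17} at both levels of the hierarchy. The simplest derivation known to us is the later one by the same authors, \cite[Propositions 2.1, 2.2 and Theorem 3.1]{JLP23}, which is also followed in \cite{JLP25} for Poisson entries. It has three stages.
\begin{enumerate}
\item[(a)] Given $B_0$, the random measure of each group is split into selected and unselected jumps, and the selected part is put in compound Poisson form, following \cite[Section 3]{J17}.
\item[(b)] The selected jumps are regrouped over the atoms of $B_0$. This produces an infinite array of Poisson counts, and an infinite series for the HIBP.
\item[(c)] The array is treated as a multivariate IBP. A second splitting, now of $B_0$ and based on \cite[Section 5]{J17}, gives it a finite form, which is substituted into the series.
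\end{enumerate}

Our purpose is to show that all three stages can be omitted. We never expand $B_0$ over its atoms, construct no intermediate process, and use no marking or thinning theorem and no result about the IBP. Instead we calculate the Laplace functional of the non-zero columns in the model and in the sampling scheme. Each calculation takes a few lines, and Lemma~\ref{lem:pgf} says that the answers agree.

The ingredients are classical. The composition of Laplace exponents in the first calculation is that of Bochner's subordination. For hierarchical random measures it appears in Camerlenghi, Lijoi and Pr\"unster~\cite[Section 2]{CLP} and Catalano and Del Sole~\cite[Section 2]{CD}. Laplace functionals given $B_0$ are also used for intermediate steps in \cite[Propositions 2.1 and 2.2]{JLP21}. For one group, Lemma~\ref{lem:pgf} is the familiar identity behind the compound Poisson form of a subordinated Poisson process. Our proof of it is the calculation of Orsingher and Toaldo~\cite[proof of Theorem 2.4]{OT}, written in several variables; see also \cite{Pit97}, \cite[Section 3.2]{Zhou} and, for the gamma case, \cite{Que}. What we add is the observation that this identity, evaluated at Laplace transforms of the column distributions, already gives the whole theorem.

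\subsection{Outline}
Section~\ref{sec:prelim} states the two facts that we assume. Section~\ref{sec:model} defines the model and the sampling scheme. Section~\ref{sec:main} contains the entire proof of the theorem. Section~\ref{sec:post}, which is not needed for that proof, shows that the posterior descriptions supplied by the splittings in (a) and (c) are not lost by our method.

\subsection{Poisson and completely random measures}\label{sec:prelim}
Write $[n]=\{1,\ldots,n\}$ and $N(f)=\int f\,dN$. All functions are measurable, and $0^0=1$. Spaces of measures carry the $\sigma$-field generated by the maps $N\mapsto N(C)$. We write $N\sim\PRM(\nu)$ for a Poisson random measure with $\sigma$-finite mean measure $\nu$. The first fact is the exponential formula \cite[Theorem 3.9]{LP}: for $N\sim\PRM(\nu)$ and $f\ge0$,
\begin{equation}\label{eq:exp}
\E\big[e^{-N(f)}\big]=\exp\Big\{-\int(1-e^{-f})\,d\nu\Big\}.
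\end{equation}
The second is that the law of a finite random measure $N$ is determined by the values $\E[e^{-N(f)}]$ for bounded $f\ge0$. Indeed, $f=\sum_m t_m\mathbb{I}_{C_m}$ gives the joint Laplace transform of $(N(C_1),\ldots,N(C_q))$. This applies equally to a finite family of random measures, viewed as one measure on a disjoint union.

A L\'evy density is a function $\tau\ge0$ on $(0,\infty)$ with $\int_0^\infty\min(\lambda,1)\tau(\lambda)\,d\lambda<\infty$. For a finite measure $G$ on a Polish space $\Omega$, the notation $B\sim\CRM(\tau,G)$ means that $B=\sum_k\lambda_k\delta_{Y_k}$, where the $(\lambda_k,Y_k)$ are the points of a $\PRM(\tau(\lambda)\,d\lambda\,G(dy))$. Such a completely random measure is almost surely finite. Taking $f(\lambda,y)=\lambda g(y)$ in \eqref{eq:exp} gives, for $g\ge0$,
\begin{equation}\label{eq:crm}
\E\big[e^{-B(g)}\big]=\exp\Big\{-\int_\Omega\int_0^\infty(1-e^{-\lambda g(y)})\tau(\lambda)\,d\lambda\,G(dy)\Big\}.
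\end{equation}

\section{Spike and slab HIBP and the sampling scheme}\label{sec:model}

\subsection{The hierarchical model}
We use the setting of \cite[Section 2.2]{JLP21}. Let $G_0$ be any finite measure on $\Omega$, let $B_0\sim\CRM(\tau_0,G_0)$, and put
\[
\tpsi(t)=\int_0^\infty(1-e^{-\lambda t})\tau_0(\lambda)\,d\lambda,\qquad t\ge0.
\]
Group $j\in[J]$ has $M_j$ customers, a L\'evy density $\rho_j$, and a probability kernel $G_{A_j}(da|s)$ on $\mathbb{R}$ with spike $G_{A_j}(\{0\}|s)=1-\pi_{A_j}(s)$. For columns $\ba=(a^{(1)},\ldots,a^{(M_j)})$ define
\[
\Lambda_j(d\ba,ds)=\Big[\prod_{i=1}^{M_j}G_{A_j}(da^{(i)}|s)\Big]\rho_j(s)\,ds .
\]
Given $B_0$, let $(\mathbf{A}_{j,k},s_{j,k},\omega_{j,k})_k$ be the points of a $\PRM(\Lambda_j\otimes B_0)$, independently over $j\in[J]$. The group measures and the HIBP are
\begin{equation}\label{eq:model}
\mu_j=\sum_k s_{j,k}\delta_{\omega_{j,k}},\qquad
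Z_j^{(i)}=\sum_k A^{(i)}_{j,k}\delta_{\omega_{j,k}},\qquad i\in[M_j],\ j\in[J].
\end{equation}
As in \cite{JLP21}, it is assumed that
\[
\kappa_j:=\Lambda_j(\ba\ne\bz)=\int_0^\infty\big(1-[1-\pi_{A_j}(s)]^{M_j}\big)\rho_j(s)\,ds<\infty .
\]
This constant is called $\psi_j(M_j)$ there. Put $\kappa=\sum_j\kappa_j$, and let $Q_j$ be the probability measure $\Lambda_j/\kappa_j$ restricted to $\{\ba\neq\bz\}$. Only the non-zero columns contribute to $Z_j^{(i)}$, so we collect them in
\[
N_j=\sum_{k:\,\mathbf{A}_{j,k}\ne\bz}\delta_{(\mathbf{A}_{j,k},\,s_{j,k},\,\omega_{j,k})}.
\]
This measure is almost surely finite, since its total mass has conditional mean $\kappa_jB_0(\Omega)$.

\subsection{The variables to be sampled}\label{sec:scheme}
Let $\varphi=G_0(\Omega)\tpsi(\kappa)$. For $\bn\in\{0,1,2,\ldots\}^J$ write
\[
p_\lambda(\bn)=\prod_{j=1}^J\frac{(\lambda\kappa_j)^{n_j}e^{-\lambda\kappa_j}}{n_j!}.
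\]
Take the following variables, with the four families mutually independent.
\begin{enumerate}
\item[(i)] $\xi\sim\mathrm{Poisson}(\varphi)$.
\item[(ii)] $(\tY_k)_{k\ge1}$ iid with law $G_0/G_0(\Omega)$.
\item[(iii)] $(H_k,\mathbf{X}_k)_{k\ge1}$ iid, where $\mathbf{X}_k=(X_{1,k},\ldots,X_{J,k})$ and
\begin{equation}\label{eq:HX}
\mathbb{P}(H_k\in d\lambda,\ \mathbf{X}_k=\bn)=\frac{p_\lambda(\bn)\tau_0(\lambda)\,d\lambda}{\tpsi(\kappa)},\qquad\bn\ne\bz .
\end{equation}
\item[(iv)] $(\hat{\mathbf{A}}_{j,k,l},S_{j,k,l})\sim Q_j$, independently over $j\in[J]$ and $k,l\ge1$.
\end{enumerate}
Formula \eqref{eq:HX} defines a probability law because $\sum_{\bn\neq\bz}p_\lambda(\bn)=1-e^{-\lambda\kappa}$. The counterpart of $N_j$ is
\[
\hat N_j=\sum_{k=1}^{\xi}\sum_{l=1}^{X_{j,k}}\delta_{(\hat{\mathbf{A}}_{j,k,l},\,S_{j,k,l},\,\tY_k)}.
\]
If $\kappa_j=0$, then $X_{j,k}=0$ and $Q_j$ may be chosen arbitrarily. If $\varphi=0$, then $\xi=0$ and $\kappa B_0(\Omega)=0$, so all $N_j$ and $\hat N_j$ vanish and there is nothing to prove. From now on $\varphi>0$.

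\begin{rem}
These are exactly the variables of \cite[Theorem 3.1]{JLP21}. The law of $\hat{\mathbf{A}}_{j,k,l}$ is the $\ba$-marginal of $Q_j$, denoted $\mathsf{S}_j(\cdot|\rho_j)$ in \cite[Lemma 2.1]{JLP21}. By \eqref{eq:HX}, $H_k$ has density $(1-e^{-\lambda\kappa})\tau_0(\lambda)/\tpsi(\kappa)$. Moreover, with $n=\sum_jn_j$,
\[
p_\lambda(\bn)=\frac{(\lambda\kappa)^ne^{-\lambda\kappa}}{n!}\times\frac{n!}{\prod_jn_j!}\prod_{j=1}^J\Big(\frac{\kappa_j}{\kappa}\Big)^{n_j}.
\]
So $\tilde X_k=\sum_jX_{j,k}$ is zero-truncated $\mathrm{Poisson}(\kappa H_k)$ given $H_k$, and is divided multinomially among the groups with probabilities $\kappa_j/\kappa$. This is the law $\mathrm{MtP}((\kappa_j,j\in[J]),\tau_0)$ of \cite[Proposition 3.1]{JLP21}.
\end{rem}

\section{Marginal and posterior distributions}

\subsection{The marginal distribution of $((Z^{(i)}_j,i\in[M_j]),j\in[J])$}\label{sec:main}
We first record the generating function of the multiplicities.

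\begin{lem}\label{lem:pgf}
For $u_1,\ldots,u_J\in[0,1]$,
\[
\tpsi(\kappa)\,\E\Big[1-\prod_{j=1}^Ju_j^{X_{j,1}}\Big]=\tpsi\Big(\sum_{j=1}^J\kappa_j(1-u_j)\Big).
\]
\end{lem}

\begin{proof}
The factor $1-\prod_ju_j^{n_j}$ is non-negative and vanishes at $\bn=\bz$, so the restriction $\bn\ne\bz$ in \eqref{eq:HX} may be dropped. By Tonelli's theorem and the Poisson generating function, the left side is
\[
\int_0^\infty\sum_{\bn}p_\lambda(\bn)\Big(1-\prod_ju_j^{n_j}\Big)\tau_0(\lambda)\,d\lambda
=\int_0^\infty\big(1-e^{-\lambda\sum_j\kappa_j(1-u_j)}\big)\tau_0(\lambda)\,d\lambda.\qedhere
\]
\end{proof}

The two displays in the next result are the assertions of \cite[Theorem 3.1]{JLP21}.

\begin{thm}\label{thm:main}
We have $(N_j,j\in[J])\eqd(\hat N_j,j\in[J])$. Consequently,
\begin{equation}\label{eq:main}
\big((Z_j^{(i)},i\in[M_j]),j\in[J]\big)\eqd
\Big(\Big(\sum_{k=1}^{\xi}\Big[\sum_{l=1}^{X_{j,k}}\hat A^{(i)}_{j,k,l}\Big]\delta_{\tY_k},\,i\in[M_j]\Big),j\in[J]\Big)
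\end{equation}
and
\begin{equation}\label{eq:sum}
\Big(\sum_{i=1}^{M_j}Z_j^{(i)},j\in[J]\Big)\eqd
\Big(\sum_{k=1}^{\xi}\Big[\sum_{l=1}^{X_{j,k}}\sum_{i=1}^{M_j}\hat A^{(i)}_{j,k,l}\Big]\delta_{\tY_k},\,j\in[J]\Big).
\end{equation}
\end{thm}

\begin{proof}
Fix functions $f_j(\ba,s,y)\ge0$, with $f_j=0$ when $\ba=\bz$, and set
\[
u_j(y)=\int e^{-f_j(\ba,s,y)}\,Q_j(d\ba,ds),\qquad g(y)=\sum_{j=1}^J\kappa_j\big(1-u_j(y)\big).
\]
In the model, $\sum_j\int(1-e^{-f_j})\,d(\Lambda_j\otimes B_0)=B_0(g)$. Applying \eqref{eq:exp} given $B_0$, and then \eqref{eq:crm}, yields
\begin{equation}\label{eq:LHS}
\E\big[e^{-\sum_jN_j(f_j)}\big]=\E\big[e^{-B_0(g)}\big]=\exp\Big\{-\int_\Omega\tpsi(g(y))\,G_0(dy)\Big\}.
\end{equation}
In the sampling scheme, $e^{-\sum_j\hat N_j(f_j)}=\prod_{k=1}^\xi T_k$, where the variables
\[
T_k=\prod_{j=1}^J\prod_{l=1}^{X_{j,k}}e^{-f_j(\hat{\mathbf{A}}_{j,k,l},S_{j,k,l},\tY_k)}
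\]
are iid and independent of $\xi$, and $\E[T_k|\tY_k,H_k,\mathbf{X}_k]=\prod_ju_j(\tY_k)^{X_{j,k}}$. Since $\xi\sim\mathrm{Poisson}(\varphi)$,
\begin{equation}\label{eq:RHS}
\E\big[e^{-\sum_j\hat N_j(f_j)}\big]=e^{-\varphi\,\E[1-T_1]}
=\exp\Big\{-\int_\Omega\tpsi(\kappa)\,\E\Big[1-\prod_ju_j(y)^{X_{j,1}}\Big]G_0(dy)\Big\}.
\end{equation}
By Lemma~\ref{lem:pgf}, the integrands in \eqref{eq:LHS} and \eqref{eq:RHS} agree at every $y$. Hence $(N_j)\eqd(\hat N_j)$.

Finally, $Z_j^{(i)}(C)=\int a^{(i)}\mathbb{I}_C(y)\,N_j(d\ba,ds,dy)$ is a finite sum and a measurable function of $N_j$. The same function of $\hat N_j$ gives the right side of \eqref{eq:main}. Summing over $i$ gives \eqref{eq:sum}.
\end{proof}

\begin{rem}
Counting the points of $N_j$ at each location shows that the multiplicity process has the law of $(\sum_{k\le\xi}X_{j,k}\delta_{\tY_k},j\in[J])$. This is the representation in \cite[Proposition 3.1]{JLP21}, that is, stage (c) of the Introduction. It is here a consequence of the theorem, and not a step towards it.
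\end{rem}

\begin{rem}
No sign or moment condition is placed on the slabs, because the transforms are applied to the point measures $N_j$. In particular, columns at the same feature may cancel, as happens for a slab uniform on $\{-1,1\}$. The proof in \cite{JLP21} uses that a sum of columns is zero only when it is empty, which fails in this example. Neither the present proof nor that of \cite{JLP23} depends on that assertion.
\end{rem}

\subsubsection{Generalized gamma base measures}
Let $\tau_0(\lambda)=\theta_0\lambda^{-\alpha-1}e^{-\zeta\lambda}/\Gamma(1-\alpha)$, with either $0<\alpha<1$ and $\zeta\ge0$, or $\alpha\le0$ and $\zeta>0$. Put $p=\kappa/(\kappa+\zeta)$. For $\alpha\ne0$ we have $\tpsi(t)=\theta_0[(t+\zeta)^\alpha-\zeta^\alpha]/\alpha$. Lemma~\ref{lem:pgf} with all $u_j=u$, followed by the binomial series, gives
\[
\E\big[u^{\tilde X_k}\big]=\frac{1-(1-pu)^\alpha}{1-(1-p)^\alpha},\qquad
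\mathbb{P}(\tilde X_k=m)=\frac{\alpha\,\Gamma(m-\alpha)}{m!\,\Gamma(1-\alpha)}\,\frac{p^m}{1-(1-p)^\alpha},\quad m\ge1 .
\]
For $\alpha=0$ the generating function is $\log(1-pu)/\log(1-p)$, that of the logarithmic series. These are the laws used for simulation in \cite{JLP21}.

\subsection{Posterior distributions of $B_0$ and $(\mu_j,j\in[J])$}\label{sec:post}
Adding a test function for $B_0$ identifies the $H_k$ as the jumps of $B_0$ at the selected features. This recovers the decomposition of \cite[Proposition 2.2]{JLP23}.

\begin{prop}\label{prop:joint}
Let $B_{0,J}\sim\CRM(e^{-\lambda\kappa}\tau_0(\lambda),G_0)$ be independent of the variables in Section~\ref{sec:scheme}. Then
\[
\big(B_0,(N_j,j\in[J])\big)\eqd\Big(B_{0,J}+\sum_{k=1}^\xi H_k\delta_{\tY_k},\,(\hat N_j,j\in[J])\Big).
\]
\end{prop}

\begin{proof}
Keep $f_j$, $u_j$ and $g$ as above, and let $h\ge0$ be a bounded function on $\Omega$. As in \eqref{eq:LHS},
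\[
\E\big[e^{-B_0(h)-\sum_jN_j(f_j)}\big]=\exp\Big\{-\int_\Omega\tpsi(h+g)\,dG_0\Big\}.
\]
On the other side, \eqref{eq:crm} shows that $B_{0,J}$ contributes $\tpsi(h+\kappa)-\tpsi(\kappa)$ to the integrand. For the remaining terms, repeat \eqref{eq:RHS} with $T_k$ replaced by $e^{-H_kh(\tY_k)}T_k$. By \eqref{eq:HX}, their contribution at each $y$ is
\begin{align*}
\tpsi(\kappa)\,\E\Big[1-e^{-H_1h}\prod_ju_j^{X_{j,1}}\Big]
&=\tpsi(\kappa)-\int_0^\infty e^{-\lambda h}\big(e^{-\lambda g}-e^{-\lambda\kappa}\big)\tau_0(\lambda)\,d\lambda\\
&=\tpsi(\kappa)-\tpsi(h+\kappa)+\tpsi(h+g).
\end{align*}
The two contributions add up to $\tpsi(h+g)$.
\end{proof}

Let $\mathcal{D}$ denote $(N_j,j\in[J])$ with the coordinates $s$ erased. It records the selected features $\tY_1,\ldots,\tY_r$ and the non-zero columns $(\ba_{j,k,l},l\in[n_{j,k}])$ of group $j$ at $\tY_k$. Put $n_k=\sum_jn_{j,k}$. The posterior formulas of \cite[Propositions 3.3 and 3.4]{JLP21} are expressed in terms of these quantities. As is stressed in \cite[Section 4]{JLP23}, the $Z_j^{(i)}$ reveal only the sums of the columns, so $\mathcal{D}$ is in general partly latent.

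\begin{cor}
Suppose that $G_0$ is non-atomic. Given $\mathcal{D}$, the measures $B_0$ and $(\mu_j,j\in[J])$ are jointly distributed as
\[
B_0^*=B_{0,J}+\sum_{k=1}^rH_k\delta_{\tY_k},\qquad
\mu_j^*=\mu_j'+\sum_{k=1}^r\Big[\sum_{l=1}^{n_{j,k}}S_{j,k,l}\Big]\delta_{\tY_k},
\]
with the following specifications.
\begin{enumerate}
\item[(i)] $B_{0,J}$ is as in Proposition~\ref{prop:joint}, $H_k$ has density proportional to $\lambda^{n_k}e^{-\lambda\kappa}\tau_0(\lambda)$, and $S_{j,k,l}$ has the conditional law under $Q_j$ of $s$ given $\ba=\ba_{j,k,l}$. All of these are independent.
\item[(ii)] Given the variables in (i), the $\mu_j'$ are independent $\CRM([1-\pi_{A_j}]^{M_j}\rho_j,B_0^*)$.
\end{enumerate}
\end{cor}

\begin{proof}
On the right side of Proposition~\ref{prop:joint}, condition on $\xi$ and on $\tY_k$, $\mathbf{X}_k$ and $\hat{\mathbf{A}}_{j,k,l}$ for $k\le\xi$, $l\le X_{j,k}$. Independence and \eqref{eq:HX} give the laws in (i). The $\tY_k$ are almost surely distinct and $\mathbf{X}_k\ne\bz$, so $\mathcal{D}$ determines the conditioning variables up to relabelling. The resulting law of the measures is unchanged by relabelling, and is therefore also their law given $\mathcal{D}$.

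The rest of $\mu_j$ is formed from the points with $\mathbf{A}_{j,k}=\bz$. A Poisson random measure is independent over disjoint sets. Hence, given $B_0$, these points are independent over $j$ and independent of $(N_j,j\in[J])$. Their pairs $(s,\omega)$ are Poisson with mean measure $[1-\pi_{A_j}(s)]^{M_j}\rho_j(s)\,ds\,B_0(d\omega)$, which gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLP}
\textsc{Camerlenghi, F., Lijoi, A.} and \textsc{Pr\"unster, I.} (2021). Survival analysis via hierarchically dependent mixture hazards. \emph{Ann. Statist.} \textbf{49}, 863--884.

\bibitem{CD}
\textsc{Catalano, M.} and \textsc{Del Sole, C.} (2025). Hierarchical random measures without tables. arXiv:2505.02653.

\bibitem{GG}
\textsc{Griffiths, T.L.} and \textsc{Ghahramani, Z.} (2011). The Indian buffet process: an introduction and review. \emph{J. Mach. Learn. Res.} \textbf{12}, 1185--1224.

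\bibitem{J17}
\textsc{James, L.F.} (2017). Bayesian Poisson calculus for latent feature modeling via generalized Indian Buffet Process priors. \emph{Ann. Statist.} \textbf{45}, 2016--2045.

\bibitem{JLP21}
\textsc{James, L.F., Lee, J.} and \textsc{Pandey, A.} (2021). Posterior distributions for Hierarchical Spike and Slab Indian Buffet processes. arXiv:2103.11407.

\bibitem{JLP23}
\textsc{James, L.F., Lee, J.} and \textsc{Pandey, A.} (2023). Bayesian analysis of generalized hierarchical Indian Buffet processes for within and across group sharing of latent features. arXiv:2304.05244.

\bibitem{JLP25}
\textsc{James, L.F., Lee, J.} and \textsc{Pandey, A.} (2025). Poisson hierarchical Indian Buffet processes, with indications for microbiome species sampling models. arXiv:2502.01919.

\bibitem{LP}
\textsc{Last, G.} and \textsc{Penrose, M.} (2018). \emph{Lectures on the Poisson Process.} Cambridge University Press.

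\bibitem{MCFB}
\textsc{Masoero, L., Camerlenghi, F., Favaro, S.} and \textsc{Broderick, T.} (2018). Posterior representations of hierarchical completely random measures in trait allocation models. BNP workshop, NeurIPS 2018.

\bibitem{OT}
\textsc{Orsingher, E.} and \textsc{Toaldo, B.} (2015). Counting processes with Bern\v{s}tein intertimes and random jumps. \emph{J. Appl. Probab.} \textbf{52}, 1028--1044. Numbering as in arXiv:1312.1498.

\bibitem{Pit97}
\textsc{Pitman, J.} (1997). Partition structures derived from Brownian motion and stable subordinators. \emph{Bernoulli} \textbf{3}, 79--96.

\bibitem{Que}
\textsc{Quenouille, M.H.} (1949). A relation between the logarithmic, Poisson, and negative binomial series. \emph{Biometrics} \textbf{5}, 162--164.

\bibitem{TJ}
\textsc{Thibaux, R.} and \textsc{Jordan, M.I.} (2007). Hierarchical beta processes and the Indian buffet process. In \emph{AISTATS}, 564--571.

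\bibitem{Zhou}
\textsc{Zhou, M.} (2013). Generalized negative binomial processes and the representation of cluster structures. arXiv:1310.1800.

\end{thebibliography}
\end{document}
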